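\documentclass[11pt]{scrartcl}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Pe}{\overline{P}_{\mathrm{e}}}
\newcommand{\MAP}{\mathrm{MAP}}

\begin{document}
\title{A Short Proof of the Universal Decoding Theorem for Source--Channel
Coding with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit a system in which a memoryless source vector is randomly binned, the
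bin index is sent over a memoryless channel by a random constant composition
code, and the receiver has side information. Merhav found the exact error
exponent of maximum a--posteriori (MAP) decoding for this ensemble, and showed
that two universal decoders attain it. We give a short proof of both statements.
The upper bound on the error probability is one application of Markov's
inequality, common to the two decoders. The lower bound is one application of
Jensen's inequality. The proof uses only the basic counting estimates of the
method of types, with no large deviations analysis of type class enumerators and
no optimization over the types of competing vectors. The two bounds are
non--asymptotic and match up to a polynomial factor.
\end{abstract}

\section{Introduction}

A decoder is universal if it attains the error exponent of the optimal decoder
without knowing the underlying statistics. The classical examples are Goppa's
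maximum mutual information decoder \cite{Goppa} for channel coding and the
minimum entropy decoder for Slepian--Wolf coding, both analyzed in \cite{CK}.
Csisz\'ar \cite{Csiszar} combined the two criteria for joint source--channel
coding.

Merhav \cite{Merhav15} brought these problems into one model, in which random
binning is followed by random channel coding and the decoder has side
information (SI). His main result \cite[Theorem 1]{Merhav15} gives the exact
ensemble exponent of the MAP decoder, together with two universal decoders that
achieve it.

The difficulty in this model is that source vectors in the same bin share a
codeword, so their codewords are not even pairwise independent. The analyses of
pure binning \cite{WM}, and of ensembles with independent codewords
\cite{Merhav13,Tauste,EF1,EF2}, therefore do not apply as they stand. The proof
in \cite{Merhav15} first averages over the bins, using Shulman's lower bound on
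the probability of a union \cite{Shulman}. It then writes the average over the
codebook as an integral of tail probabilities of a type class enumerator,
evaluates these by large deviations, and minimizes over the types of the
competitor, with a case analysis for each decoder. A second derivation, for a
family of stochastic decoders, appears in \cite[Section 4]{Merhav17} and relies
on the same enumeration method. These are the only derivations we know of.

In this work, we replace that analysis by two observations.
\begin{enumerate}
\item Give a competing source vector a score equal to the binning rate if it
falls in the transmitted bin, and equal to its empirical mutual information
otherwise. Binning errors and channel errors then become the same threshold
event, for both universal decoders, and Markov's inequality bounds its
probability.
\item Any decoder fails at least half the time when some competitor has the same
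joint types as the true vector. The probability of this event is bounded below in
terms of a single quantity, the mean of $1/L$, where $L$ counts the bins whose
codewords have the right type. This mean is an elementary binomial sum.
\end{enumerate}

Several of the ingredients are borrowed. The distinction between the transmitted
bin and the other bins, and the restriction of the lower bound to competitors of
the true type, are already in \cite{Merhav15} (for the latter, see also
\cite{Csiszar}). Bounding the error probability of a universal metric through a
Kraft--type sum is the method of \cite{Ziv,Merhav13}, \cite[Section
5.1]{Merhav15} and \cite{EF2}. Jensen's inequality for a reciprocal was used in
\cite{YAG} to prove achievability results, and the inverse binomial moment is
classical \cite{CS}. Our contribution is the way these are combined to handle
shared bins.

The outline is as follows. Section 2 sets up the notation and the model, and
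recalls the facts about types that we need. Section 3 states the theorem, and
Section 4 proves it. Section 5 notes that the same argument applies to arbitrary
sources and channels.

\section{Notation, Problem Setting and Preliminaries}

\subsection{Notation}

Random variables are written in capitals, their values in lower case, and
$n$--vectors in bold face. All alphabets are finite and logarithms are to the
base 2. We write $a\wedge b=\min\{a,b\}$ and $[a]_+=\max\{a,0\}$. Expectation is
denoted by $\bE$, divergence by $D(\cdot\|\cdot)$, and conditional divergence by
$D(\cdot\|\cdot|\cdot)$. The class of sequences of type $Q$ is $\calT(Q)$, and
$\calT(\bu|\bv)$ is the set of all $\bu'$ that have the same joint type with
$\bv$ as $\bu$ has. For the empirical conditional entropy and the empirical
mutual information we use the abbreviations
\[
h(\bu)=\hat H_{\bu\bv}(U|V),\qquad i(\bx)=\hat I_{\bx\by}(X;Y),
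\]
in which $\bv$ is always the SI vector and $\by$ is always the channel output.

\subsection{Problem Setting}

The source and the SI, $(\bU,\bV)$, are $n$ independent drawings from a
distribution $P=P_{UV}$ on $\calU\times\calV$. Fix a rate $R>0$ and let
$M=\lceil 2^{nR}\rceil$. Fix also a distribution $Q$ on $\calX$ and types
$Q_n\to Q$, where $Q_n$ has denominator $n$.

Each $\bu\in\calU^n$ receives a uniformly random bin $f(\bu)\in\{1,\ldots,M\}$,
and each bin $j$ receives a uniformly random codeword $\bX(j)\in\calT(Q_n)$.
These choices are independent of each other and of the source. We write
$\bX[\bu]=\bX(f(\bu))$. The vector $\bX=\bX[\bU]$ is sent over a memoryless
channel $W$, whose output is $\bY\in\calY^n$. The decoder estimates $\bU$ from
$\bV$, $\bY$ and the code (that is, the bins and the codewords).

Error probabilities are averaged over the source, the channel and the code. The
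smallest one, $\Pe^{\MAP}$, belongs to the MAP decoder, which maximizes
$P(\bu,\bv)W(\by|\bx[\bu])$ over $\bu$. For a function $\phi$ with
$R\wedge t\le\phi(t)\le t$ for all $t\ge0$, let $\Pe^{\phi}$ be the error
probability of the decoder
\begin{equation}\label{dec}
\hat{\bu}=\arg\max_{\bu}\,\big[\phi(i(\bx[\bu]))-h(\bu)\big].
\end{equation}
This rule depends on neither $P$ nor $W$. The two universal decoders of
\cite{Merhav15} are the extreme choices, $\phi(t)=t$ and $\phi(t)=R\wedge t$.
Ties may be broken in any way, or counted as errors.\footnote{Our upper bound for
(\ref{dec}) counts ties as errors. For the MAP decoder, doing so at most doubles
the error probability, because at a tied maximum the conditional error
probability is already at least $1/2$.}

\subsection{Preliminaries -- Counting Types}

The only outside results we use are the following standard estimates
\cite[Chap.\ 2]{CK}. Given $\by$, there are at most $N=(n+1)^{|\calX||\calY|}$
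classes $\calT(\bx|\by)$, and the size of each lies between
$2^{n\hat H_{\bx\by}(X|Y)}/N$ and $2^{n\hat H_{\bx\by}(X|Y)}$. Given an input of
type $Q_n$, the channel output has a given conditional type $W'$ with probability
between $2^{-nD(W'\|W|Q_n)}/N$ and $2^{-nD(W'\|W|Q_n)}$. The same statements hold
for other alphabets, and for unconditional types.

Let $A=(n+1)^{|\calU||\calV|}$ and $B=(n+1)^{|\calX|(|\calY|+1)}\ge2$, and let
$\bX'$ be uniform on $\calT(Q_n)$. The estimates above give, for all $\bu$,
$\bv$, $\by$ and all $\bx\in\calT(Q_n)$,
\begin{align}
\sum_{\bu'}2^{-nh(\bu')}&\le A, &
\bE\,2^{ni(\bX')}&\le B, \label{sums}\\
|\calT(\bu|\bv)|&\ge 2^{nh(\bu)}/A, &
\Pr\{\bX'\in\calT(\bx|\by)\}&\ge 2^{-ni(\bx)}/B. \label{sizes}
\end{align}
Note also that $h(\bu)>0$ exactly when there are two positions at which $\bv$
takes the same value and $\bu$ does not. Swapping these two entries of $\bu$
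shows that
\begin{equation}\label{two}
h(\bu)>0\quad\Longrightarrow\quad|\calT(\bu|\bv)|\ge2.
\end{equation}

\section{Main Result}

\begin{theorem}[Merhav \cite{Merhav15}]
In the setting of Subsection 2.2, assume that $H(U|V)>0$.
\begin{itemize}
\item[(a)] The limit of $-\frac1n\log\Pe^{\MAP}$ exists and is equal to
\begin{equation}\label{exp}
E(R,Q)=\min_{P_{U'V'},W'}\Big\{D(P_{U'V'}\|P)+D(W'\|W|Q)
+\big[R\wedge I(X;Y')-H(U'|V')\big]_+\Big\},
\end{equation}
where $(U',V')\sim P_{U'V'}$ and $(X,Y')\sim Q\times W'$.
\item[(b)] Every decoder of the form (\ref{dec}), in particular those with
$\phi(t)=t$ and $\phi(t)=R\wedge t$, satisfies
$-\frac1n\log\Pe^{\phi}\to E(R,Q)$.
\end{itemize}
\end{theorem}

The condition $H(U|V)>0$ is not stated in \cite{Merhav15}, but it cannot be
dropped. If it fails, then $\bU$ is a function of $\bV$ and the MAP decoder never
errs, whereas (\ref{exp}) is at most $R$. Our upper bound on $\Pe^\phi$ does not
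use the condition, so the universal decoders achieve at least (\ref{exp}) in that
trivial case too.

The proof gives somewhat more than the theorem. Define
\[
\Delta=R\wedge i(\bX)-h(\bU),\qquad Z_n=\bE\,2^{-n[\Delta]_+},
\]
and let $c=\Pr\{V_1=V_2,\ U_1\ne U_2\}$, which is positive when $H(U|V)>0$. We
will show that for every $n\ge2$,
\begin{equation}\label{sandwich}
\frac{c}{6AB}\,Z_n\ \le\ \Pe^{\MAP}\ \le\ \Pe^{\phi}\ \le\ 2AB\,Z_n .
\end{equation}
Thus the price of universality is at most the polynomial factor $12(AB)^2/c$,
uniformly in the channel, the composition and the rate.

\section{Proof of Theorem 1}

The middle inequality of (\ref{sandwich}) is the optimality of MAP decoding. We
prove the right inequality, then the left one, and finally we evaluate $Z_n$.

Let $\omega=(\bu,\bv,j,\bx,\by)$ record the actual source vector, the SI, the bin
$j=f(\bu)$, its codeword, and the channel output. Then $\Delta$ is a function of
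$\omega$. The bins of the vectors $\bu'\ne\bu$ and the codewords of the bins
$j'\ne j$ play no part in generating $\omega$, so given $\omega$ they are still
independent and uniform. Also, $\bX$ is uniform on $\calT(Q_n)$ whatever the
source emits, so $(\bX,\bY)$ is independent of $(\bU,\bV)$.

\paragraph{The upper bound.}
Given $\omega$, assign to each $\bu'\ne\bu$ the score
\[
S(\bu')=\begin{cases}R & \text{if } f(\bu')=j,\\
i(\bX[\bu']) & \text{otherwise.}\end{cases}
\]
If $\bu'$ ties with or beats $\bu$ in (\ref{dec}), then
$S(\bu')-h(\bu')\ge\Delta$. Indeed, if $f(\bu')=j$, the two vectors have the same
codeword, so $h(\bu')\le h(\bu)$ and $R-h(\bu')\ge\Delta$. Otherwise,
\[
S(\bu')-h(\bu')\ge\phi(i(\bX[\bu']))-h(\bu')\ge\phi(i(\bx))-h(\bu)\ge\Delta .
\]
By (\ref{sums}), $\bE\{2^{nS(\bu')}|\omega\}\le 2^{nR}/M+B\le2B$. Markov's
inequality and (\ref{sums}) now give
\[
\Pr\{\text{error}\,|\,\omega\}\le
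2^{-n\Delta}\,\bE\Big\{\sum_{\bu'\ne\bu}2^{n[S(\bu')-h(\bu')]}\,\Big|\,\omega\Big\}
\le 2AB\,2^{-n\Delta}.
\]
Since a probability is at most one, $\Delta$ may be replaced here by
$[\Delta]_+$. Averaging over $\omega$, we obtain
\begin{equation}\label{upper}
\Pe^\phi\le 2AB\,Z_n .
\end{equation}

\paragraph{The lower bound.}
For a given code and given $(\bv,\by)$, call two distinct vectors $\bu,\bu'$
\emph{twins} if $\bu'\in\calT(\bu|\bv)$ and $\bx[\bu']\in\calT(\bx[\bu]|\by)$.
This relation is symmetric, and twins have equal posterior probabilities. The
decoder's output therefore carries at most half of the posterior mass of the
vectors that have a twin. Hence
\begin{equation}\label{half}
\Pe^{\MAP}\ge\tfrac12\Pr\{\bU\text{ has a twin}\}.
\end{equation}

Fix $\omega$ with $h(\bu)>0$. By (\ref{sizes}) and (\ref{two}), the number of
candidates for a twin is
\[
k=|\calT(\bu|\bv)|-1\ge 2^{nh(\bu)}/(2A).
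\]
Let $L$ be the number of bins, including $j$, whose codewords lie in
$\calT(\bx|\by)$. Once the codewords are also given, each candidate is a twin of
$\bu$ independently, with probability $L/M$. Using
$(1-t)^k\le e^{-kt}\le1/(1+kt)$ and then Jensen's inequality,
\begin{equation}\label{jensen}
\Pr\{\bu\text{ has a twin}\,|\,\omega\}
=\bE\Big\{1-\Big(1-\frac LM\Big)^k\,\Big|\,\omega\Big\}
\ge\bE\Big\{\frac{k}{k+M/L}\,\Big|\,\omega\Big\}\ge\frac{k}{k+G},
\end{equation}
where $G=\bE\{M/L\,|\,\omega\}$. Clearly $G\le M\le 2\cdot2^{nR}$. Moreover,
$L-1$ is binomial with $M-1$ trials and success probability
$q=\Pr\{\bX'\in\calT(\bx|\by)\}$, so
\[
qG=\sum_{\ell=1}^M\frac M\ell\binom{M-1}{\ell-1}q^{\ell}(1-q)^{M-\ell}
=\sum_{\ell=1}^M\binom M\ell q^\ell(1-q)^{M-\ell}\le1 .
\]
Thus, by (\ref{sizes}), $G\le M\wedge(1/q)\le B\,2^{n[R\wedge i(\bx)]}$. It
follows that $G/k\le2AB\,2^{n\Delta}$, and so (\ref{jensen}) is at least
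$2^{-n[\Delta]_+}/(3AB)$.

Now average over all $\omega$ with $h(\bu)>0$. The quantity $2^{-n[\Delta]_+}$ is
non--decreasing in $h(\bU)$, which is independent of $i(\bX)$. Conditioning on
$h(\bU)>0$ therefore cannot decrease its mean, and
\begin{equation}\label{twin}
\Pr\{\bU\text{ has a twin}\}\ge\Pr\{h(\bU)>0\}\,\frac{Z_n}{3AB}.
\end{equation}
Since $\Pr\{h(\bU)>0\}\ge c$ for $n\ge2$, inequalities (\ref{half}) and
(\ref{twin}) complete the proof of (\ref{sandwich}).

\paragraph{The exponent.}
Let $F$ be the expression in braces in (\ref{exp}), viewed as a function of the
pair of distributions $(P_{U'V'},P_{XY'})$, with $Q$ replaced by the marginal
$P_X$. Let $F_n$ be its minimum over pairs of types of denominator $n$ with
$P_X=Q_n$. Splitting the expectation $Z_n$ according to the joint types of
$(\bU,\bV)$ and of $(\bX,\bY)$, and using the estimates of Subsection 2.3, we get
\[
2^{-nF_n}/(AB)\le Z_n\le AB\,2^{-nF_n}.
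\]
The function $F$ is continuous on the compact set of pairs that vanish wherever
$P(u,v)$ and $W(y|x)$, respectively, vanish, and it is infinite outside this set.
By rounding, every pair in the set with $P_X=Q$ is a limit of pairs of types in
the set with $P_X=Q_n$. This gives $\limsup F_n\le E(R,Q)$, and compactness gives
$\liminf F_n\ge E(R,Q)$. As $AB$ is polynomial in $n$, we conclude that
$-\frac1n\log Z_n\to E(R,Q)$. Both parts of Theorem 1 now follow from
(\ref{sandwich}). \hfill$\Box$

\section{Extension to Arbitrary Sources and Channels}

Apart from the independence built into the ensemble, the derivations of
(\ref{upper}) and (\ref{twin}) used only (\ref{sums})--(\ref{two}) and $B\ge2$.
They therefore also apply to the comparison with a given class of decoding
metrics, which is outlined in \cite[Section 5.2]{Merhav15}.

Let the distribution of $(\bU,\bV)$ and the channel from $\calX^n$ to $\calY^n$
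be arbitrary, and draw the codewords independently from any distribution $\mu$ on
$\calX^n$. Suppose that for each $\bv$ the set $\calU^n$ is partitioned into at
most $A$ cells $\calT(\bu|\bv)$, and that for each $\by$ the set $\calX^n$ is
partitioned into at most $B$ cells $\calT(\bx|\by)$, where $A$ and $B\ge2$ are now
arbitrary. In (\ref{dec}), redefine
\[
h(\bu)=\tfrac1n\log|\calT(\bu|\bv)|,\qquad
i(\bx)=-\tfrac1n\log\mu[\calT(\bx|\by)].
\]

\begin{theorem}
Let $m(\bu,\bv,\bx,\by)$ be a decoding metric that, for each $(\bv,\by)$, depends
on $\bu$ and $\bx$ only through their cells. Let $\Pe^{m}$ be the error
probability of the decoder that maximizes $m(\bu,\bv,\bx[\bu],\by)$, with ties
counted as errors. Then
\[
\Pr\{|\calT(\bU|\bV)|\ge2\}\cdot\Pe^{\phi}\le 6(AB)^2\,\Pe^{m}.
\]
\end{theorem}

\noindent{\it Proof.} Take $\bX'\sim\mu$. Each cell contributes at most one to
the corresponding sum in (\ref{sums}), and (\ref{sizes}) and (\ref{two}) hold by
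definition. So (\ref{upper}) and (\ref{twin}) remain valid. Twins tie under $m$,
hence $\Pe^m\ge\Pr\{\bU\text{ has a twin}\}$, and the claim follows.
\hfill$\Box$

\medskip
The other two extensions in \cite{Merhav15}, to Lempel--Ziv metrics and to two
separately encoded sources, are not treated here.

\end{document}
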